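# Tight Approximation Bounds for Selling Information as an Interested Party

Claude

*Autonomous unpublished manuscript*

## Abstract

A *seller* offers information about a random state of nature to a budget-constrained *buyer* of unknown type, and also cares about the action that the buyer takes afterwards. For protocols without menus, Castiglioni, Bacchiocchi, Marchesi, Romano, and Gatti (2023) obtain utility $\rho\,\mathrm{OPT}-2^{-\Omega(1/\rho)}-\epsilon$ in quasi-polynomial time. We strengthen this guarantee and prove matching lower bounds.

First, we reduce the additive loss to $(1+o(1))\rho e^{-1/\rho}+\epsilon$, and to $\rho e^{-1/\rho}+\epsilon$ when the buyer has limited liability. Any loss below $\rho e^{-1/\rho}$ is NP-hard to achieve, already in principal-agent problems with observable actions. This answers a question left open by those authors. Next, we show that the best loss achievable in polynomial time is $(1/2+o(1))\rho$, assuming the Exponential Time Hypothesis. In particular, quasi-polynomial time is necessary for an exponentially small loss. Finally, for any fixed number of actions we obtain $\mathrm{OPT}/2-\epsilon$ in polynomial time, and we show that the factor $1/2$ is optimal.

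## 1 Introduction

A firm that sells data often has a stake in how the data are used. A credit bureau, for instance, may be exposed to the loans that its reports lead to. Such a seller must decide what to disclose, what to charge, and how much to refund after seeing the buyer's action.

Castiglioni, Bacchiocchi, Marchesi, Romano, and Gatti [6] formalize this problem. They solve it in polynomial time when the seller can offer a menu, and they show that it is APX-hard when all buyers must receive the same offer. Their main result for the latter case [6, Section 6.1] is a *bi-criteria* algorithm. For $\rho\le 1/6$, it obtains $\rho\,\mathrm{OPT}-2^{-\Omega(1/\rho)}-\epsilon$. It takes quasi-polynomial time in general, and polynomial time when the number of states or of actions is fixed.

This leaves three questions. What is the best trade-off between the factor and the additive loss? Is quasi-polynomial time needed? Does fixing the number of actions allow a better guarantee? We answer all three.

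### 1.1 Original Contributions

In Section 3, we give an algorithm that, for every $\rho\in(0,1]$, obtains
$$\rho\,\mathrm{OPT}-\bigl(1+\min\{1,b_{\max},\mathrm{OPT}\}\bigr)\,\rho e^{-1/\rho}-\epsilon,$$
where $b_{\max}$ is the largest budget. The algorithm of [6] splits the optimum into three terms and approximates each separately. Ours maximizes one concave benchmark and rounds it with one scaling parameter. The same benchmark yields a polynomial-time algorithm that loses a further $\rho/2$.

In Section 4, we show that the terms $\rho e^{-1/\rho}$ and $\rho/2$ are both unavoidable. The first bound holds with one state and no budgets, that is, for principal-agent problems with observable actions. Tightness for these problems is posed as an open problem in [6, Sections 1.1 and 4.2].

In Section 5, we show that the threshold for a fixed number of actions is the constant factor $1/2$.

**Table 1.** Summary of the results. Every algorithm loses an additional, arbitrarily small constant $\epsilon$, and $o(1)$ refers to $\rho\to0$.

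| Setting | Guarantee in [6] | Our guarantee | Ruled out |
|---|---|---|---|
| Quasi-polynomial time, or fixed # states | $\rho\,\mathrm{OPT}-2^{-\Omega(1/\rho)}$ | $\rho\,\mathrm{OPT}-(1+o(1))\rho e^{-1/\rho}$ | loss $<\rho e^{-1/\rho}$ (NP-hard) |
| Same, with limited liability | $\rho\,\mathrm{OPT}-2^{-\Omega(1/\rho)}$ | $\rho\,\mathrm{OPT}-\rho e^{-1/\rho}$ | loss $<\rho e^{-1/\rho}$ (NP-hard) |
| Polynomial time | none | $\rho\,\mathrm{OPT}-\rho/2-2\rho e^{-1/\rho}$ | loss $<\rho/2$ (ETH) |
| Fixed # actions | $\rho\,\mathrm{OPT}-2^{-\Omega(1/\rho)}$ | $\mathrm{OPT}/2$ | factor $>1/2$ (NP-hard) |

We do not determine the lower-order terms in the first and third rows. In the last row, the number of actions in the hard instances grows as the factor approaches $1/2$, so the best factor for a given small number of actions remains open. Proofs are deferred to the Appendix.

### 1.2 Related Works

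The algorithmic study of selling information begins with Babaioff et al. [3]. Chen et al. [12] add budgets and use deposits with refunds, as we do. The model of [6] combines this line of work with Bayesian persuasion [18] and with persuasion with payments [15]. For hidden-action contracts, Castiglioni et al. [8] prove bi-criteria guarantees for linear contracts, together with hardness results. As noted in [6], those hardness results do not cover observable actions.

Our algorithms use three known ideas. Scaling all prices and summing the changes in the buyer's utility is a technique from item pricing [4, 11]. Mixing a contract with a small linear one comes from Dütting et al. [16]. Replacing posteriors by empirical distributions comes from [2, 13], and it is also used in [6].

Our first lower bound is related to unit-demand pricing. Briest [5] gives conditional $\log^{\epsilon}$-factor hardness for that problem, and Chalermsook et al. [9, 10] give $\log^{1-\epsilon}$-factor hardness. Arranging consumers in levels of increasing value comes from this literature. Cui et al. [14] recently studied the revenue gap between uniform and item prices. We need NP-hardness with the exact constant over a bounded range of values, which these works do not provide.

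Our running-time bound uses birthday repetition [1]. From Rubinstein's lower bound for zero-sum signaling [20] we borrow the use of randomly shifted block assignments as states, and the use of Althöfer's gadget [2] to keep posteriors spread out. That work, like [7] on public persuasion, treats a different model. Here the gap must be almost $1/2$ versus almost $0$, and it must survive payments. Finally, the idea of exploiting indifference about participation with few actions is due to [6].

## 2 Preliminaries

### 2.1 Protocols without Menus

We use the model of [6]. There is a set $\Theta$ of $d$ states with a full-support prior $\mu$, a set $\mathcal A$ of $m\ge2$ actions, and a set $\mathcal K$ of $n$ types with distribution $\lambda$. Type $k$ has budget $b_k\ge0$ and utility $u^k_\theta(a)\in[0,1]$. The seller receives a reward $r_\theta(a)\in[0,1]$, denoted $u^s_\theta(a)$ in [6]. We write $u^k(\xi,a)$ and $r(\xi,a)$ for the expectations under $\xi\in\Delta_\Theta$. All data are rational, and $N$ is the input size.

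A *protocol* consists of a signaling scheme $\phi$ with finitely many signals, a price $p\ge0$, and payments $\pi(s,a)\ge0$. A participating buyer pays $p$, observes a signal $s$ with posterior $\xi^s$, takes an action $a$, and is paid $\pi(s,a)$. Every finitely supported distribution $\gamma$ of posteriors with mean $\mu$ is induced by some scheme [18], so we also call $\gamma$ a scheme.

Only the types in $\mathcal K_p=\{k:b_k\ge p\}$ can participate. A type that stays out gets $g_k=\max_a u^k(\mu,a)$. It gives the seller $o_k$, the largest value of $r(\mu,a)$ among the maximizers. The *margin* of type $k$ is
$$M_k=\mathbb E_s\max_a\,[u^k(\xi^s,a)+\pi(s,a)]-p-g_k .$$
A type in $\mathcal K_p$ participates if $M_k>0$ and stays out if $M_k<0$. As in [6], all ties, including $M_k=0$, are broken in the seller's favor.

Let $S_k$ be the seller's expected utility from type $k$, and let OPT be the supremum of $\sum_k\lambda_kS_k$ over protocols. A *plan* is a map from signals to actions. If a participant's plan has expected utility $\bar u_k$ and expected reward $\bar r_k$, then transfers cancel and
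$$S_k=\bar u_k+\bar r_k-g_k-M_k. \tag{1}$$
The *null protocol* has no information, price, or payments, and it earns $\sum_k\lambda_ko_k$. Hence $0\le\mathrm{OPT}\le2$.

The buyer has *limited liability* if $b_{\max}=0$. We may then assume that $p=0$ and that every type participates. Indeed, a positive price earns the same as the null protocol. At price zero, a type with zero margin is willing to play its prior-optimal action, unpaid, after every signal, so participation is no worse for the seller.

### 2.2 Technical Tools

We use the following standard consequence of Hoeffding's lemma. If each of $Z_1,\dots,Z_M$ is the average of $q$ i.i.d. variables with values in an interval of length $c$, then
$$\mathbb E\max_i\,(Z_i-\mathbb EZ_i)\le c\sqrt{\ln M/(2q)}. \tag{2}$$
Let $\Xi_q$ be the set of empirical distributions of $q$ states, so $|\Xi_q|\le\min\{d^q,(q+1)^d\}$. To *sample down* a posterior $\xi$ is to replace it with the empirical distribution $\hat\xi\in\Xi_q$ of $q$ independent draws from $\xi$. This preserves the mean.

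A Label Cover instance is a bipartite graph $(X,Y,E)$ with an alphabet $\Sigma$ and nonempty constraints $C_e\subseteq\Sigma^2$. Its *value* is the largest fraction of edges satisfied by a labeling. We use the following result, in the form stated in [21].

**Theorem A** (Moshkovitz and Raz [19, Theorem 11]). *For every constant $\varsigma>0$, there is a polynomial-time reduction from 3SAT formulas of size $n_0$ to bi-regular Label Cover instances with at most $n_0^{1+o(1)}$ vertices, whose degrees and alphabet size are bounded in terms of $\varsigma$. Satisfiable formulas give value $1$, and the others give value at most $\varsigma$.*

The Exponential Time Hypothesis (ETH) implies that 3SAT cannot be decided in time $2^{o(n_0)}$ [17].

## 3 Computing a Protocol without Menus: The General Case

### 3.1 A Concave Benchmark and Its Rounding

Call $(\gamma,p,P)$ *admissible* if $\gamma$ is a scheme, $p\in\{b_k\}_{k\in\mathcal K}\cup\{b_{\max}+1\}$, and $0\le P\le\min\{1,p\}$.

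**Definition 1** (Linear protocol). Given an admissible triple and $t\in(0,1]$, the *linear protocol* uses the scheme $\gamma$, charges $p$, and pays
$$\pi(\xi,a)=p-tP+(1-t)\,r(\xi,a).$$

Here $p$ is a deposit, whose only effect is to select who can participate. From a participant with expected reward $\bar r$, the seller keeps $t(P+\bar r)$. Define
$$F_k^t(\gamma)=\mathbb E_{\xi\sim\gamma}\max_a\,[u^k(\xi,a)+(1-t)r(\xi,a)],\qquad G_k(\gamma)=F^1_k(\gamma),\qquad C_k(\gamma,P)=\max\{g_k,\,G_k(\gamma)-P\}.$$

**Definition 2** (Benchmark). For $\tau\in(0,1)$, let
$$B_\tau(\gamma,p,P)=\sum_{k\notin\mathcal K_p}\lambda_ko_k+\sum_{k\in\mathcal K_p}\lambda_k\bigl[F_k^\tau(\gamma)-\tau P-C_k(\gamma,P)\bigr].$$
Let $B^*_\tau$ be its supremum over admissible triples.

The bracket compares what the buyer gets at $t=\tau$ with what the buyer gets at $t=1$. Our first step shows that the benchmark nearly dominates the optimum. Throughout, $\kappa=1+\min\{1,b_{\max},\mathrm{OPT}\}$.

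**Lemma 1.** *For every $\tau\in(0,1)$, $B^*_\tau\ge\mathrm{OPT}-\kappa\tau$.*

The second step shows that whatever the buyer loses as $t$ grows is collected by the seller at some scale.

**Lemma 2.** *Let $\rho\in(0,1]$, $J\in\mathbb N$, $t_i=(1+\frac1{\rho J})^{-i}$, and $\tau=t_J$. For every admissible triple, one of the linear protocols with $t\in\{t_1,\dots,t_J\}$ earns at least $\rho B_\tau(\gamma,p,P)$.*

### 3.2 A Quasi-polynomial-time Algorithm

For fixed $p$, the benchmark is concave in $(\gamma,P)$. It can therefore be maximized by linear programming once the posteriors are discretized.

**Lemma 3.** *Let $q=\lceil 8\min\{\ln m,d\}/\epsilon^2\rceil$. An admissible triple with $B_\tau\ge B^*_\tau-\epsilon/4$ can be found by solving at most $n+1$ linear programs of size polynomial in $N$, $|\Xi_q|$, and the bit length of $\tau$.*

Combining the three lemmas gives our main algorithm.

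**Theorem 1.** *Given $\rho\in(0,1]$ and $\epsilon\in(0,1)$, one can compute a protocol without menus that earns at least*
$$\rho\,\mathrm{OPT}-\kappa\rho e^{-1/\rho}-\epsilon$$
*in time $\mathrm{poly}(N,1/\epsilon)\cdot\min\{d^{O(\epsilon^{-2}\log m)},(2d/\epsilon)^{O(d)}\}$.*

We always have $\kappa\le2$, and $\kappa=1$ under limited liability. For fixed $d$, the running time is polynomial in both $N$ and $1/\epsilon$. Since $\kappa\le1+\mathrm{OPT}$, a slight change of $\rho$ absorbs the effect of budgets.

**Corollary 1.** *For arbitrary budgets and in the same running time, one can earn $\rho\,\mathrm{OPT}-(1+o(1))\rho e^{-1/\rho}-\epsilon$. The $o(1)$ term depends only on $\rho$ and vanishes as $\rho\to0$.*

### 3.3 A Polynomial-time Algorithm

Two kinds of schemes are easy to optimize over: full revelation, and recommending one action to all types. Full revelation is good when the buyers' utilities are high, and a common recommendation is good when they are low.

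**Lemma 4.** *An admissible triple with $B_\tau\ge B^*_\tau-1/2$ can be found in polynomial time.*

**Theorem 2.** *Given $\rho\in(0,1]$ and $\epsilon\in(0,1)$, one can compute in time $\mathrm{poly}(N,1/\epsilon)$ a protocol without menus that earns at least $\rho(\mathrm{OPT}-1/2)-2\rho e^{-1/\rho}-\epsilon$.*

## 4 Matching Lower Bounds: The Case of a Buyer with Limited Liability

### 4.1 Principal-agent Problems with Observable Actions

With one state and limited liability, the seller is a principal who pays for observable actions with costs $1-u^k(a)$. Our NP-hardness results start from the following promise problem. A set $I\subseteq E\times[Q]$ *covers* $e\in E$ if it contains some pair $(e,\sigma)$.

**Lemma 5.** *For every $\eta\in(0,1)$, there is a constant $Q$ for which the following problem is NP-hard. The input is a set $E$ and a list of subsets of $E\times[Q]$, called tests. With $T$ a uniformly random test, the task is to distinguish two cases.*

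- *Yes: for some $\sigma^*:E\to[Q]$, the set $\{(e,\sigma^*(e)):e\in E\}$ meets $T$ with probability at most $\eta$.*
- *No: every set $I$ covering at least $\eta|E|$ elements meets $T$ with probability at least $1-\eta$.*

We use one copy of $E\times[Q]$ for each value level, and we let high-value types also accept the lower-level actions in a random test. In the Yes case, the levels can be priced separately. In the No case, serving any level hands its price to almost all higher types.

**Theorem 3.** *Fix $\epsilon>0$, rational values $0<v_1<\dots<v_L\le1$, and a rational probability vector $w$. On instances with one state and limited liability, it is NP-hard to distinguish*
$$\mathrm{OPT}\ge\sum_jw_jv_j-\epsilon\qquad\text{from}\qquad\mathrm{OPT}\le\max_j\,v_j\sum_{i\ge j}w_i+\epsilon .$$
*Consequently, for all $\rho\in(0,1]$ and $\delta<\rho e^{-1/\rho}$, it is NP-hard to compute a protocol that earns $\rho\,\mathrm{OPT}-\delta$.*

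Thus Theorem 1 is exactly optimal under limited liability, for every $\rho\in(0,1]$. This holds even among quasi-polynomial-time algorithms, unless NP has such algorithms.

The proof also applies to unit-demand pricing in which each consumer has a set of acceptable items and one value in $[1,H]$. For constant $H>1$, it shows that the ratio $1+\ln H$ achieved by a single price is NP-hard to improve by any constant.

### 4.2 The Need for Quasi-polynomial Time

The next result matches the loss in Theorem 2 and, up to a factor $\log^{o(1)}N$ in the exponent, the running time in Theorem 1.

**Theorem 4.** *Assume ETH and fix $\epsilon,c\in(0,1)$. No algorithm running in time $N^{O(\log^{1-c}N)}$ distinguishes limited-liability instances with $\mathrm{OPT}\ge1/2-\epsilon$ from those with $\mathrm{OPT}\le\epsilon$. Consequently, no such algorithm earns $\rho\,\mathrm{OPT}-\delta$ for constants $\rho>0$ and $\delta<\rho/2$.*

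In particular, for small $\rho$, the guarantee of [6] cannot be achieved in polynomial time under ETH.

## 5 Fixing the Number of Buyer's Actions

With limited liability and fixed $m$, a PTAS is given in [6]. With budgets, the optimum has two parts, one from participants and one from the types that stay out. The null protocol recovers the second part. We recover the first up to an additive $\epsilon$, by guessing the participants from a constant-size sample of signals.

**Theorem 5.** *For all fixed $m$ and $\epsilon>0$, a protocol without menus that earns at least $\mathrm{OPT}/2-\epsilon$ can be computed in polynomial time.*

In general, the two parts cannot be collected together. Our reduction pairs types that the seller wants to attract with similar types that the seller wants to keep out. Like the APX-hardness proof in [6], it uses the model's tie-breaking rule for participation.

**Theorem 6.** *For every $\rho>1/2$, there are constants $m$ and $\delta>0$ such that computing a protocol that earns $\rho\,\mathrm{OPT}-\delta$ is NP-hard on instances with $m$ actions and all budgets equal to $1$.*

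## A Proofs Omitted from Section 3

**Proof of Lemma 1.** Take any protocol $(\phi,p,\pi)$ that earns $S\ge0$, and let $\gamma$ be its distribution of posteriors. It suffices to find an admissible triple with $B_\tau\ge S-\kappa\tau$. If $\mathcal K_p=\emptyset$, then $(\gamma,b_{\max}+1,0)$ has benchmark $S$. Otherwise, set
$$\bar\pi=\mathbb E_s\max_a\pi(s,a),\qquad P=\min\bigl\{1,\ p,\ \max\{0,1+p-\bar\pi\}\bigr\}.$$

Fix $k\in\mathcal K_p$, and let $V_k=g_k+\max\{0,M_k\}$ be this type's overall utility. Since payments are nonnegative and utilities lie in $[0,1]$,
$$V_k\ge g_k\ge G_k(\gamma)-1,\qquad V_k\ge G_k(\gamma)-p,\qquad V_k\ge\bar\pi-p\ge G_k(\gamma)-(1+p-\bar\pi).$$
Hence $V_k\ge C_k(\gamma,P)$.

Let $\bar u_k$ and $\bar r_k$ be the expected utility and reward of the plan that the type follows. For a type that stays out, this is a constant plan. In both cases $S_k+V_k=\bar u_k+\bar r_k$, and $F^\tau_k(\gamma)\ge\bar u_k+(1-\tau)\bar r_k$. Therefore
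$$F^\tau_k(\gamma)-\tau P-C_k(\gamma,P)\ge S_k-\tau(P+\bar r_k).$$
The types outside $\mathcal K_p$ have $S_k=o_k$. Summing gives $B_\tau(\gamma,p,P)\ge S-\tau R$, where $R=\sum_{k\in\mathcal K_p}\lambda_k(P+\bar r_k)$.

It remains to show that $R\le\kappa$. Since $P\le\min\{1,b_{\max}\}$, we have $R\le1+\min\{1,b_{\max}\}$. If $P=0$, then $R\le1\le1+S$. If $P>0$, then $P-1\le p-\bar\pi$. In that case a participant has $S_k\ge\bar r_k+p-\bar\pi\ge\bar r_k+P-1$, and a non-participant has $S_k=\bar r_k\ge\bar r_k+P-1$. Summing, and using $o_k\ge0$ outside $\mathcal K_p$, gives $R\le1+S\le1+\mathrm{OPT}$.

Finally, raise $p$ to the smallest budget in $\mathcal K_p$. This makes the triple admissible and does not change $B_\tau$. ∎

**Proof of Lemma 2.** The payments are nonnegative because $tP\le p$. Let $S_k(t)$ be the seller's utility from type $k$ under the linear protocol with parameter $t$. For $k\in\mathcal K_p$, the buyer's utility is $U_k(t)=\max\{g_k,F^t_k(\gamma)-tP\}$.

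We claim that, for $t<t'$,
$$U_k(t)-U_k(t')\le(t'/t-1)\,S_k(t).$$
If the type stays out at $t$, the left side is at most $0$ and $S_k(t)=o_k\ge0$. Otherwise its plan has some expected reward $\bar r$, and $S_k(t)=t(P+\bar r)$. Following the same plan at $t'$ costs the buyer exactly $(t'-t)(P+\bar r)$ more. This proves the claim.

Apply the claim to $(t,t')=(t_i,t_{i-1})$ for $i=1,\dots,J$, where $t_0=1$. The sum telescopes to
$$\frac1J\sum_{i=1}^JS_k(t_i)\ge\rho\,[U_k(\tau)-U_k(1)]\ge\rho\,[F_k^\tau(\gamma)-\tau P-C_k(\gamma,P)].$$
For $k\notin\mathcal K_p$, we have $S_k(t_i)=o_k\ge\rho o_k$. So the $J$ protocols earn at least $\rho B_\tau$ on average. ∎

**Proof of Lemma 3.** Take an admissible triple and sample down its posteriors, obtaining a scheme $\hat\gamma$ supported on $\Xi_q$. By Jensen's inequality, $F_k^\tau(\hat\gamma)\ge F^\tau_k(\gamma)$. By (2) and the bound $\mathbb E\|\hat\xi-\xi\|_1\le\sum_\theta\sqrt{\xi_\theta/q}\le\sqrt{d/q}$,
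$$G_k(\hat\gamma)-G_k(\gamma)\le\min\Bigl\{\sqrt{\ln m/(2q)},\ \tfrac12\sqrt{d/q}\Bigr\}\le\epsilon/4 .$$
Thus the benchmark decreases by at most $\epsilon/4$.

For fixed $p$, both $F^\tau_k$ and $G_k$ are linear in $(\gamma_\xi)_{\xi\in\Xi_q}$. Replace $C_k$ by a variable constrained to be at least $g_k$ and at least $G_k(\gamma)-P$. Maximizing $B_\tau$ over $\gamma$ and $P$ is then a linear program, which we solve for each of the at most $n+1$ prices. ∎

**Proof of Theorem 1.** If $\rho\le\epsilon/2$, the null protocol suffices. Otherwise, apply Lemma 2 with $J=\lceil1/(\rho^2\epsilon)\rceil$, which is polynomial in $1/\epsilon$. From $\ln(1+x)\ge x-x^2/2$ we get
$$\tau\le e^{-1/\rho}e^{\epsilon/2}\le e^{-1/\rho}+\epsilon/e .$$
Compute the triple of Lemma 3, evaluate its $J$ linear protocols, and return the best one. By Lemmas 1–3, it earns at least
$$\rho(\mathrm{OPT}-\kappa\tau-\epsilon/4)\ge\rho\,\mathrm{OPT}-\kappa\rho e^{-1/\rho}-\epsilon .$$
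The running time follows from the bound on $|\Xi_q|$. ∎

**Proof of Corollary 1.** Let $x=e^{-1/\rho}$, and choose a rational $\rho'$ between $\rho/(1-2x)$ and $\rho/(1-3x)$. For small $\rho$, we have $\rho'\le1$ and $x':=e^{-1/\rho'}\le xe^{3x/\rho}\le2x$. Since $\kappa\le1+\mathrm{OPT}$, Theorem 1 with parameter $\rho'$ gives at least
$$\rho'(1-x')\mathrm{OPT}-\rho'x'-\epsilon\ \ge\ \rho\,\mathrm{OPT}-\rho x\,\frac{e^{3x/\rho}}{1-3x}-\epsilon .$$
The fraction tends to $1$ as $\rho\to0$. ∎

**Proof of Lemma 4.** For each price $p$, we compute two candidates. The first uses full revelation and the best $P$.

The second ranges over $P$ and over schemes $\phi$ whose signals are actions. It maximizes $B_\tau$ with $F_k^\tau$ replaced by the linear lower bound
$$\underline F_k(\phi)=\sum_{\theta,a}\mu_\theta\phi_\theta(a)\,[u^k_\theta(a)+(1-\tau)r_\theta(a)].$$
Here $G_k(\phi)=\sum_a\max_{a'}\sum_\theta\mu_\theta\phi_\theta(a)u^k_\theta(a')$ is a sum of maxima of linear functions. Both candidates are therefore found by polynomial-size linear programs.

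Now take any admissible $(\gamma,p,P)$. Switching to full revelation does not decrease $F_k^\tau$, and it increases $C_k$ by at most $1-G_k(\gamma)$.

Alternatively, let $\phi$ draw a posterior $\xi$ according to $\gamma$ and announce only an action maximizing $r(\xi,\cdot)$. This reveals less than $\gamma$, so $C_k$ does not increase. Moreover,
$$\underline F_k(\phi)\ge(1-\tau)\,\mathbb E_\gamma\max_ar(\xi,a)\ge F_k^\tau(\gamma)-G_k(\gamma).$$
The two losses add up to at most $1$ for each type. Hence the better candidate loses at most $1/2$. ∎

**Proof of Theorem 2.** Repeat the proof of Theorem 1 with Lemma 4 in place of Lemma 3, and use $\kappa\le2$. ∎

## B Proofs Omitted from Section 4

**Proof of Lemma 5.** Apply Theorem A with $\varsigma<\eta^7/32$. Add unused labels so that $|\Sigma|$ is a fixed constant of size at least $2/\eta$. Let $Q=|\Sigma|^2$. List each $C_e$ with repetitions, so that every $(e,\sigma)\in E\times[Q]$ names a satisfying pair of labels for $e$.

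A *literal* is a vertex together with a label, so each $(e,\sigma)$ uses two literals. A random literal is obtained from a uniform edge, a uniform endpoint, and a uniform label. To form a test, draw $t=\lfloor\eta|\Sigma|\rfloor\ge\eta|\Sigma|/2$ independent random literals, and include every $(e,\sigma)$ that uses one of them. Since $t$ is constant, all outcomes can be listed in polynomial time.

*Completeness.* A satisfying labeling defines a map $\sigma^*$ that uses one literal per vertex. The corresponding set meets a random test with probability at most $t/|\Sigma|\le\eta$.

*Soundness.* Let $I$ cover at least $\eta|E|$ edges, and let $\Lambda(x)$ be the set of labels that $I$ uses at vertex $x$. Let $K$ be the average of $(|\Lambda(x)|+|\Lambda(y)|)/2$ over the edges $(x,y)$. Then $I$ uses a random literal with probability $K/|\Sigma|$.

Suppose that $K<2/\eta^2$. By Markov's inequality, at least an $\eta/2$ fraction of the edges are covered and have $|\Lambda(x)|+|\Lambda(y)|<8/\eta^3$. Label each vertex uniformly from its list, or arbitrarily if the list is empty. Each such edge is satisfied with probability at least $\eta^6/16$. The value is then at least $\eta^7/32$, a contradiction.

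Hence $K\ge2/\eta^2$, and a random test misses $I$ with probability at most $e^{-tK/|\Sigma|}\le e^{-1/\eta}\le\eta$. ∎

**Proof of Theorem 3.** We may assume $\epsilon<1$. We reduce from Lemma 5 with $\eta=\epsilon/(2L)$.

*Reduction.* There is an action $a_0$ with reward $0$. For each $(j,e,\sigma)\in[L]\times E\times[Q]$, there is an action with reward $1$. A type is a triple $(j,e,T)$, where $j\sim w$, the element $e$, and the test $T$ are independent, and the last two are uniform. This type *accepts*

- the actions $(j,e,\sigma)$, for all $\sigma$, and
- the actions $(i,e',\sigma)$ with $i<j$ and $(e',\sigma)\in T$.

Its utility is $1$ for $a_0$, $v_j$ for accepted actions, and $0$ for all others.

*Completeness.* Pay $1-v_j$ for each action $(j,e,\sigma^*(e))$, and nothing for the other actions. Suppose that $T$ contains no pair $(e',\sigma^*(e'))$. Then $(j,e,\sigma^*(e))$ is a best response for type $(j,e,T)$, and the seller gets at least $v_j$. No type gives negative utility. Hence $\mathrm{OPT}\ge(1-\eta)\sum_jw_jv_j$.

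*Soundness.* With one state, a protocol is a lottery over payment vectors, so it suffices to consider one vector $\pi$. For $a\ne a_0$, let $x(a)=1-\pi(a)$ be the amount that the seller keeps. Define
$$X_j(e)=\min_\sigma x(j,e,\sigma),\qquad Y_j(T)=\min\{x(i,e',\sigma):i<j,\ (e',\sigma)\in T\},\qquad Z_j=\min\{X_j,Y_j\},$$
with $\min\emptyset=\infty$.

The seller gains nothing from $a_0$. An unaccepted action is played only if $x(a)\le0$. An accepted action is played only if $x(a)=Z_j\le v_j$. So type $(j,e,T)$ gives the seller at most $\max\{Z_j,0\}\cdot\mathbf 1[Z_j\le v_j]$.

For $j<L$, let $x_j$ be the least number with $\Pr_e[X_j\le x_j]\ge\eta$. Then $\Pr_e[X_j<x_j]<\eta$. The set $\{(e,\sigma):x(j,e,\sigma)\le x_j\}$ covers at least $\eta|E|$ elements, so $\Pr_T[Y_{j+1}>x_j]\le\eta$. Hence $Y_{j+1}\le X_j$ with probability at least $1-2\eta$. Since $Y_{j+1}\le Y_j$ always holds, this event implies $Z_{j+1}\le Y_{j+1}\le Z_j$.

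Thus $Z_1\ge\dots\ge Z_L$ with probability at least $1-2L\eta=1-\epsilon$ over $(e,T)$. Fix such a pair, and let $j$ be the first level with $Z_j\le v_j$. If there is none, the seller gains nothing. Otherwise, the levels below $j$ give at most $0$ and the others give at most $v_j$, for a total of at most $v_j\sum_{i\ge j}w_i$. Every other pair $(e,T)$ gives at most $1$. This proves the gap.

*The bi-criteria bound.* Let $x=e^{-1/\rho}$, and let $V\in[x,1]$ satisfy $\Pr[V\ge v]=x/v$ on that interval. Then $\mathbb EV=x(1+1/\rho)$ and $\max_vv\Pr[V\ge v]=x$. A finitely supported rational distribution matches both quantities to within $\epsilon$.

On Yes instances, a protocol that earns $\rho\,\mathrm{OPT}-\delta$ earns at least $x+(\rho x-\delta)-2\epsilon$. On No instances, $\mathrm{OPT}\le x+2\epsilon$. Protocols can be evaluated in polynomial time, so for $4\epsilon<\rho x-\delta$ this distinguishes the two cases. ∎

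**Proof of Theorem 4.** Choose $\eta\le\epsilon/4$ with $1/\eta$ an integer, and apply Theorem A with $\varsigma=\eta^3$. Identify $\Sigma$ with a cyclic group. Let $\nu=|X|$, which we may assume to be large by taking disjoint copies. Let $D_X$ and $D$ be the degrees of the vertices in $X$ and in $Y$.

*Blocks.* Put $h=\lfloor\sqrt\nu/\ln\nu\rfloor$. Greedily color $X$ with at most $D_XD+1$ colors, so that vertices with a common neighbor get different colors. Cut each color class into ordered blocks of exactly $h$ vertices, and discard the remainders. Discard fewer than $1/\eta$ blocks so that the number $H$ of blocks makes $\eta H$ an integer. For large $\nu$, we have $\nu/(2h)\le H\le\nu/h$.

Each block has $hD_X$ distinct neighbors. A uniform $y\in Y$ is therefore adjacent to it with probability $hD_X/|Y|=hD/\nu\ge D/(2H)$. Let $\ell=\lceil2H/(\eta D)\rceil$, so that $\ell D\le3H/\eta$ for large $\nu$.

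*Reduction.* A state is a uniform pair $(i,w)\in[H]\times\Sigma^h$. A type is a uniform tuple $(y_1,\dots,y_\ell)\in Y^\ell$, with budget $0$. There are two kinds of actions.

- A *guess* is a set $S\subseteq[H]$ of size $\eta H$. Its reward is $0$ and its utility is $\frac12(1+\mathbf 1[i\in S])$.
- An *answer* is a pair $(z,\sigma)\in\Sigma^h\times\Sigma^\ell$. Its reward is $\frac12$. Its utility is $\frac12$ if it *succeeds*, and $0$ otherwise.

An answer succeeds if, for some $j\in[h]$ and $t\in[\ell]$, the $j$-th vertex of block $i$ is adjacent to $y_t$ and the labels $(w_j-z_j,\sigma_t)$ satisfy that edge.

*Completeness.* Let $\alpha_i\in\Sigma^h$ be the restriction of a satisfying labeling to block $i$. In state $(i,w)$, send the signal $z=w-\alpha_i$. Charge nothing, and pay $\eta$ for every answer. Given $z$, the block $i$ is still uniform, so every guess is worth $(1+\eta)/2$.

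A fixed block has no neighbor in a random type with probability at most $e^{-\ell D/(2H)}\le e^{-1/\eta}\le\eta^2$. By Markov's inequality, at least a $1-\eta$ fraction of the types are adjacent to at least a $1-\eta$ fraction of the blocks.

Such a type can answer with $z$ and the satisfying labels of $y_1,\dots,y_\ell$. This is worth at least $(1-\eta)/2+\eta=(1+\eta)/2$, so the type plays an answer. No type gives negative utility. Hence $\mathrm{OPT}\ge(1-\eta)(1/2-\eta)\ge1/2-\epsilon$.

*Soundness.* Payments are nonnegative, so at a signal with posterior $\xi$, type $k$ gives the seller at most
$$s_k(\xi)=\max_a\,[u^k(\xi,a)+r(\xi,a)]-\max_au^k(\xi,a).$$
We show that $\mathbb E_ks_k(\xi)\le\epsilon$ for every $\xi$.

Let $S$ consist of the $\eta H$ most likely blocks under $\xi$, and let $\omega$ be their total probability. Then $\max_au^k(\xi,a)\ge(1+\omega)/2$, and each block outside $S$ has probability at most $1/(\eta H)$.

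For each block $i$, draw $w^i$ from $\xi$ conditioned on $i$, or arbitrarily if $i$ has probability zero. Given $z$, label the $j$-th vertex of block $i$ with $w^i_j-z_j$. Let $\psi_z(y)\in[0,D]$ be the maximum, over labels of $y$, of the expected number of satisfied edges between $y$ and the blocks. The Label Cover value is at most $\varsigma$, so $\mathbb E_y\psi_z(y)\le\varsigma D$ for every $z$.

By a union bound, an answer $(z,\sigma)$ succeeds with probability at most $\omega+\frac1{\eta H}\sum_t\psi_z(y_t)$. Guesses carry no reward. Therefore
$$s_k(\xi)\le\frac1{2\eta H}\max_{z\in\Sigma^h}\sum_{t=1}^\ell\psi_z(y_t).$$
The $y_t$ are independent, so (2) gives
$$\mathbb E_ks_k(\xi)\le\frac{\ell D\varsigma+D\sqrt{\ell h\ln|\Sigma|/2}}{2\eta H}\le\frac{3\eta}2+O\bigl(\sqrt{h/H}\bigr).$$
Since $h/H=O(\ln^{-2}\nu)$, this is at most $\epsilon$ for large $\nu$.

*Size.* There are $H|\Sigma|^h$ states, $|Y|^\ell$ types, and at most $2^H+|\Sigma|^{h+\ell}$ actions. Hence $\log N=O(\sqrt\nu\log^2\nu)\le n_0^{1/2+o(1)}$, and the instance can be built in time polynomial in $N$. An algorithm with running time $2^{O(\log^{2-c}N)}$ would decide 3SAT in time $2^{o(n_0)}$.

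For the last statement of the theorem, choose $\epsilon$ with $\rho(1/2-\epsilon)-\delta>\epsilon$. ∎

## C Proofs Omitted from Section 5

**Proof of Theorem 5.** We may assume $\epsilon<1$. Take any protocol, and let $A\le2$ be the part of its utility that comes from participants. The null protocol earns at least the remaining part. It therefore suffices to compute a protocol that earns $A-O(\epsilon)$, return the better of the two, and rescale $\epsilon$. We may assume $\mathcal K_p\neq\emptyset$.

*Normal form.* An *offer* is a triple $(x,p,P)$ with $p\in\{b_k\}_{k\in\mathcal K}$ and a real number $P\le p$. Here $x$ is a finitely supported distribution on pairs $(\xi,y)\in\Delta_\Theta\times[0,2]^m$ whose mean posterior is $\mu$. For $\beta\in[0,1)$, let $\Pi_\beta$ be the protocol that has one signal per pair, charges $p$, and pays
$$p-(1-\beta)(P-y_a)+\beta\,r(\xi,a)\ \ge0 .$$

The given protocol is equivalent to $\Pi_0$ for some offer. To see this, raise every payment $\pi(s,a)$ to at least $\max_{a'}\pi(s,a')-2$. This affects only actions that remain strictly suboptimal. Then write $\pi(s,a)=c_s+y_a$ with $c_s=\min_a\pi(s,a)$. The quantities $p$ and $c_s$ matter only through $\mathcal K_p$ and $P=p-\mathbb E_sc_s$, so $p$ can be raised to the smallest budget in $\mathcal K_p$.

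*A surrogate objective.* Fix $\beta=\epsilon$. For $k\in\mathcal K_p$, let $U_k^\beta$ and $U^0_k$ be the buyer's overall utilities under $\Pi_\beta$ and $\Pi_0$. Thus
$$U^\beta_k=\max\{g_k,\ \mathbb E_xZ_k-(1-\beta)P\},\qquad Z_k(\xi,y)=\max_a\,[u^k(\xi,a)+(1-\beta)y_a+\beta r(\xi,a)]\in[0,3].$$
Define $\Phi(x,p,P)=\sum_{k\in\mathcal K_p}\lambda_k(U_k^\beta-U^0_k)$.

Suppose that a plan gives the seller $T$ under $\Pi_0$. Under $\Pi_\beta$, it gives the seller $(1-\beta)T$ and gives the buyer $\beta T$ more than before. This has two consequences.

1. The offer representing the given protocol has $\Phi\ge\beta A$. Indeed, participants in $\Pi_0$ can keep their plans, and the other types have $U_k^0=g_k\le U^\beta_k$.
2. For every offer, $\Pi_\beta$ earns at least $\frac{1-\beta}\beta\Phi$. Indeed, a participant in $\Pi_\beta$ whose plan gives the seller $(1-\beta)T$ has $U^\beta_k-U^0_k\le\beta T$. A type in $\mathcal K_p$ that stays out has $U_k^\beta-U^0_k\le0\le o_k$.

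So it suffices to find an offer with $\Phi\ge\beta A-O(\epsilon^2)$.

*Discretization.* Let $\eta=\epsilon^2$ and $q=\lceil\eta^{-2}\ln(2m)\rceil$. In the offer representing the given protocol, sample down the posteriors and round each $y_a$ down to a multiple of $\eta$. By Jensen's inequality and (2), each of $U_k^\beta$ and $U_k^0$ changes by $O(\eta)$. We obtain an offer $(x^*,p^*,P^*)$ with $\Phi\ge\beta A-O(\eta)$. It is supported on a fixed set $\Omega$ of at most $d^q(1+2/\eta)^m$ pairs.

*Guessing the participants.* For $R\subseteq\mathcal K_p$, define $\Phi_R$ like $\Phi$, but replace $U^\beta_k$ by $\mathbb E_xZ_k-(1-\beta)P$ if $k\in R$ and by $g_k$ otherwise. Then $\Phi_R\le\Phi$. For fixed $p$ and $R$, maximizing $\Phi_R$ over $P$ and over $x$ supported on $\Omega$ is a linear program.

Draw $q$ independent pairs from $x^*$, and let $\hat Z_k$ be the average of $Z_k$ over them. Put
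$$R=\{k\in\mathcal K_{p^*}:\hat Z_k-g_k\ge(1-\beta)P^*\}.$$
At $(x^*,p^*,P^*)$, we have $\Phi-\Phi_R\le\sum_k\lambda_k|\hat Z_k-\mathbb E_{x^*}Z_k|$. The right side has expectation at most $3/(2\sqrt q)=O(\eta)$, so some sample attains this bound.

The algorithm enumerates all prices, all $|\Omega|^q$ samples, and the at most $n+1$ sets obtained by thresholding $\hat Z_k-g_k$. It solves the linear program in each case and keeps the best offer. This offer has $\Phi\ge\beta A-O(\epsilon^2)$, and the running time is polynomial for fixed $m$ and $\epsilon$. ∎

**Proof of Theorem 6.** Choose integers $L$ and $c\ge4$ such that, with $\eta=1/c$,
$$L+1+5\eta L<\rho L(2-3\eta).$$
This is possible because $\rho>1/2$. We reduce from Lemma 5 with parameter $\eta$. Let $v_j=\eta^{2(L-j+1)}$ for $j\in[L]$.

*Reduction.* A state is a uniform pair $(e,\theta)\in E\times\mathbb Z_c$. For $j\in[L]$, $\sigma\in[Q]$, and $i\in\mathbb Z_c$, there is a *label action* $(j,\sigma,i)$ and a *fallback* $f(j,i)$. There is also an action $a_0$. So $m=1+Lc(Q+1)$ is a constant. The fallback $f(j,i)$ has reward $v_j/\eta$, and all other actions have reward $0$.

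We list the buyer's utilities after subtracting $1/2$, which changes neither margins nor (1). For $j\in[L]$ and $h\in\mathbb Z_c$, the *customer* $(j,h)$ has the following utilities in state $(e,\theta)$.

| Action | Utility |
|---|---|
| $a_0$ | $2\eta v_j$ |
| $(j,\sigma,i)$ | $v_j\mathbf 1[i=\theta]$ |
| $(j',\sigma,i)$ with $j'\ne j$ | $0$ |
| $f(j',i)$ with $j'<j$ | $v_j\mathbf 1[i=\theta+h]$ |
| $f(j',i)$ with $j'\ge j$ | $-1/2$ |

For $i_0\in\mathbb Z_c$ and a test $T$, the *outsider* $(j,h,i_0,T)$ has the same utilities as customer $(j,h)$, with two changes.

- Its *own fallback* $f(j,i_0)$ is worth $2\eta v_j$.
- It gets a bonus of $\eta v_j$ on every $f(j',i)$ with $j'<j$, and on $(j,\sigma,i)$ whenever $(e,\sigma)\in T$.

All level-$j$ types have $g_k=2\eta v_j$. Customers have $o_k=0$, and outsiders have $o_k=v_j/\eta$. The level-$j$ customers have total probability $Z/v_j$, and the level-$j$ outsiders have total probability $Z\eta/v_j$. Both are spread uniformly over the remaining indices. The normalizing constant $Z>0$ depends only on $L$ and $\eta$. All budgets are $1$.

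*Completeness.* Reveal the state and charge $1$. For each $j$, pay $1-(1-2\eta)v_j$ for the action $(j,\sigma^*(e),\theta)$, and pay nothing for the other actions.

The best response of every participant is the paid action of its own level, which gives the seller $(1-2\eta)v_j$. Customers have margin $0$, so they participate. Outsiders whose test contains no pair $(e,\sigma^*(e))$ also have margin $0$. They stay out, since that gives the seller $v_j/\eta$. Hence $\mathrm{OPT}\ge ZL(2-3\eta)$.

*Soundness.* If $p>1$, the seller earns $ZL$. So fix a protocol with $p\le1$. Let $X_{j,h}$ be the seller's utility from customer $(j,h)$, divided by $v_j$. Let $Y_{j,h}$ be the seller's average utility from the outsiders $(j,h,\cdot,\cdot)$, divided by $v_j/\eta$. The protocol earns $Z\sum_j\mathbb E_h[X_{j,h}+Y_{j,h}]$. We bound this in four steps.

*Step 1: surplus bounds.* For a signal $s$, let $\theta_s$ be a most likely value of $\theta$, and let $\zeta(s)$ be its posterior probability. Put $\zeta=\mathbb E_s\zeta(s)$. A customer *hits* if its action is worth $v_j$ in the realized state. This has probability at most $\zeta$.

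Lower-level fallbacks have reward at most $\eta v_j$. So a customer's utility plus the reward, minus $g_k$, is always at most $v_j\mathbf 1[\text{hit}]$. By (1), a participating customer with margin $M_{j,h}$ satisfies
$$X_{j,h}\le\Pr[\text{hit}]-M_{j,h}/v_j. \tag{3}$$
In the same way, a participating outsider has normalized value at most $\eta+\Pr[\text{it plays its own fallback}]$. An outsider that stays out has normalized value $1$. In particular, $Y_{j,h}\le1+\eta$.

*Step 2: cheap fallbacks benefit higher customers.* Define
$$W_j(s)=\max_a\Bigl\{\pi(s,a)-\tfrac12\mathbf 1[a\text{ is a fallback of level at least }j]\Bigr\},$$
which is nondecreasing in $j$. At signal $s$, and not counting the price, every level-$j$ type can get at least $W_j(s)$. A level-$j$ customer gets at most $W_j(s)+v_j$.

Call $i$ *cheap at* $(j,s)$ if $\pi(s,f(j,i))\ge W_j(s)-2\eta v_j$. An outsider plays its own fallback only if $i_0$ is cheap. Let $\alpha_j(s)$ be the fraction of cheap indices, and put
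$$\alpha_j=\mathbb E_s\alpha_j(s),\qquad A_j=\max\{0,\ \alpha_j+\zeta-1\}\in[0,1].$$

Call a level *live* if one of its customers participates. A level that is not live has $X_{j,h}+Y_{j,h}\le1+\eta$ for all $h$. Now let $j$ be live, and let $j^-$ be the preceding live level. Set
$$y_h=\mathbb E_s\bigl[\zeta(s)\,\mathbf 1[\theta_s+h\text{ is cheap at }(j^-,s)]\bigr].$$
If $j$ is the first live level, set $y_h=0$ and $A_{j^-}=0$. Since $ab\ge a+b-1$ for $a,b\in[0,1]$, in both cases
$$\mathbb E_hy_h\ge A_{j^-}. \tag{4}$$

Suppose that $j^-$ exists. Since it is live, $\mathbb E_sW_{j^-}(s)-p\ge2\eta v_{j^-}-v_{j^-}$. Customer $(j,h)$ can play $f(j^-,\theta_s+h)$ whenever that index is cheap, and can secure $W_{j^-}(s)$ otherwise. Hence
$$M_{j,h}\ge v_jy_h-v_{j^-}-2\eta v_j\ge(y_h-3\eta)v_j. \tag{5}$$
Combining (3) and (5) gives
$$X_{j,h}\le\zeta-y_h+3\eta. \tag{6}$$
This also holds at the first live level, by (3). It holds for customers that stay out as well, because $y_h\le\zeta$.

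*Step 3: attracting customers attracts outsiders.* Suppose that $y_h>3\eta$ or $X_{j,h}>\eta$. We claim that, for at least a $1-\eta$ fraction of the tests $T$, all outsiders $(j,h,\cdot,T)$ have positive margin.

These outsiders have the same $g_k$ as customer $(j,h)$, and at least its utility for every action in every state. If $y_h>3\eta$, the claim therefore follows from (5).

If $X_{j,h}>\eta$, the customer participates, and by (3) it hits with probability greater than $\eta$. If it plays a lower-level fallback with positive probability, every such outsider gains a positive bonus by copying its plan. Otherwise, all hits come from level-$j$ label actions. Let $I$ be the set of pairs $(e,\sigma)$ such that, with positive probability, the state has first coordinate $e$ and the customer plays some $(j,\sigma,i)$. Then $I$ covers more than $\eta|E|$ elements, so it meets at least a $1-\eta$ fraction of the tests. The outsiders with those tests gain a positive bonus by copying the plan. This proves the claim.

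*Step 4: summing over the levels.* In the case of Step 3, averaging over $i_0$ and $T$ gives $Y_{j,h}\le\alpha_j+2\eta$. Together with (6), this yields
$$X_{j,h}+Y_{j,h}\le1+A_j-y_h+5\eta .$$
In the remaining case, $y_h\le3\eta$ and $X_{j,h}+Y_{j,h}\le1+2\eta$, so the same inequality holds.

By (4), each live level contributes at most $1+A_j-A_{j^-}+5\eta$. The differences telescope to at most $1$. Hence $\mathrm{OPT}\le Z(L+1+5\eta L)$.

Any positive $\delta<Z\,[\rho L(2-3\eta)-(L+1+5\eta L)]$ now makes a protocol that earns $\rho\,\mathrm{OPT}-\delta$ distinguish the Yes case from the No case. ∎
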